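\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Mess}{\mathtt{M}}
\newcommand{\ttc}{\mathtt{c}}
\newcommand{\ttl}{\mathtt{l}}
\newcommand{\ttr}{\mathtt{r}}
\newcommand{\Init}{\mathit{Init}}
\newcommand{\Fin}{\mathit{Fin}}
\newcommand{\Thin}{\mathit{Thin}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\Post}{\mathrm{Post}}
\newcommand{\rd}{\mathit{rd}}
\newcommand{\eps}{\varepsilon}
\newcommand{\subword}{\sqsubseteq}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\egdef}{\stackrel{\mathrm{def}}{=}}
\newcommand{\PEPpcod}{\mathsf{PEP}^{\mathrm{partial}}_{\mathrm{codir}}}

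\begin{document}

\title[Reachability for Unidirectional Channel Systems]{A Direct Proof of
Decidability for Unidirectional Channel Systems with Emptiness and
Non-Emptiness Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a unidirectional channel system, a finite-state Sender feeds a
finite-state Receiver through two fifo channels, of which one is reliable and
the other lossy. Jan\v{c}ar, Karandikar and Schnoebelen (LMCS 2015) proved
that reachability is decidable even if both agents can test both channels for
emptiness and non-emptiness. Their proof is a chain of reductions ending in a
generalized Post Embedding Problem, whose decidability is a separate theorem.
We give a short direct proof, using only Higman's Lemma and basic facts on
regular languages: every negative instance has a certificate consisting of two
regular sets of configurations.
\end{abstract}

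\maketitle

\section{Introduction}
\label{sec-intro}

\emph{Channel systems} consist of finite-state agents that exchange messages
over unbounded fifo channels. Their reachability problem is undecidable if the
channels are reliable~\cite{BZ83}, and decidable if all of them may lose
messages~\cite{AJ96,CFP96}.

\emph{Unidirectional channel systems}, or UCSes, mix the two kinds of
channels. A Sender writes to a reliable channel $\ttr$ and to a lossy channel
$\ttl$, and a Receiver reads from both. Chambart and Schnoebelen met this
model when classifying mixed networks~\cite{CS08b}, and solved its
reachability problem by way of the Post Embedding Problem~\cite{CS07,CS08a}.

\subsubsection*{Adding tests}
If the agents can test the channels, Sender can observe how far Receiver has
progressed, so that information flows in both directions. Jan\v{c}ar,
Karandikar and Schnoebelen~\cite{JKS15} showed that parity tests, or tests on
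the first message, already make reachability undecidable. Their main theorem
is that it stays decidable with emptiness tests ($Z$) and non-emptiness tests
($N$), for arbitrary regular sets of initial and final channel contents.

Their proof is the only one we know of. It removes the various tests and the
regular constraints in turn, by four many-one reductions, a Turing reduction,
and a second use of three of the first four. A last reduction leads to
$\PEPpcod$, the Post Embedding Problem with partial codirectness. That problem
is solved in another article~\cite{KS15}, by means of two cutting lemmas and a
bound on the length of controlled bad sequences.

\subsubsection*{Our contribution}
We prove the same theorem without transforming the system, and without using
any decidability result on embedding problems or lossy channel systems. Both
kinds of tests, by either agent and on either channel, are handled at once.

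The idea is to concentrate on \emph{thin} configurations, where some channel
holds at most one message. Away from them, Receiver can always be scheduled
ahead of Sender (Section~\ref{sec-commute}). Among them, those that can reach
the target form a regular set (Section~\ref{sec-prune}). Together these facts
yield finite certificates of unreachability. The price of this approach is
that it gives no complexity bound, whereas the reductions in~\cite{JKS15} also
place the problem in $\mathbf{F}_{\omega^\omega}$.

\subsubsection*{Related work}
Searching in parallel for a run and for a regular invariant is Pachl's
method~\cite[Sect.~9]{Pac82}. It applies to lossy channel systems because
their reachability sets are regular by Higman's Lemma~\cite{CFP96}. It does
not apply as such to UCSes, which may lack suitable regular invariants
(Remark~\ref{rem-noinv}). We use a pair of sets instead of one invariant.
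Pairs that separate sources from targets also appear, in a different role, in
Leroux's work on vector addition systems~\cite{Ler11}.

Giving priority to the reader in order to keep channels short is another
classic idea, see~\cite[Sect.~5]{Pac82} and the eager runs of~\cite{HLMS12}.
Our Lemma~\ref{lem-commute} is a variant of the Commutation Lemma
of~\cite[Sect.~5.1]{JKS15}, from which we take the distinction between losses
at the head of $\ttl$ and other losses. The closest relatives of
Lemmas~\ref{lem-prune} and~\ref{lem-thin} are the blockers of~\cite{CS07} and
the cutting lemmas of~\cite{KS15}, which also use Higman's Lemma in two
opposite directions. Here one of the two uses concerns sequences of Receiver's
rules, and neither has to be effective.

\section{Unidirectional channel systems}
\label{sec-defs}

We recall the model and the problem from~\cite{JKS15}.

\subsection{Systems with tests}
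A \emph{UCST[$Z,N$] system} has a finite message alphabet $\Mess$, finite sets
$Q_1$ and $\Delta_1$ of Sender's states and rules, and finite sets $Q_2$ and
$\Delta_2$ of Receiver's states and rules. A rule $s\step{\alpha}s'$ links two
states of its agent. With $\ttc\in\{\ttr,\ttl\}$ and
$x\in\Mess\cup\{\eps\}$, its action $\alpha$ is a \emph{write} $\ttc!x$
(Sender only), a \emph{read} $\ttc?x$ (Receiver only), or a \emph{test}
$\ttc{:}Z$ or $\ttc{:}N$ (either agent).

For $q,s\in Q_2$, let $P_{q,s}\subseteq\Delta_2^*$ be the regular language of
all sequences of rules that form a \emph{path} from $q$ to $s$ in Receiver's
graph. The morphism $\rd:\Delta_2^*\to\Mess^*$ gives the word read from
$\ttr$: it maps a rule with action $\ttr?x$ to $x$, and all other rules to
$\eps$.

\subsection{Operational semantics}
A \emph{configuration} $(p,q,u,v)\in Q_1\times Q_2\times\Mess^*\times\Mess^*$
lists the states of Sender and Receiver, the contents $u$ of $\ttr$, and the
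contents $v$ of $\ttl$. The first message in a channel is its \emph{head}.

A \emph{step} $C\to C'$ is a Sender step, a Receiver step, or a loss. In a
\emph{Sender step} or a \emph{Receiver step}, that agent moves along one of
its rules and performs the action. A write $\ttc!x$ appends $x$ to $\ttc$. A
read $\ttc?x$ requires $\ttc$ to begin with $x$, and removes this prefix. The
tests $\ttc{:}Z$ and $\ttc{:}N$ require $\ttc$ to be empty and nonempty,
respectively, and leave it unchanged. A \emph{loss} deletes one message
anywhere in $\ttl$ and changes nothing else. A \emph{run} $C\step{*}C'$ is a
finite, possibly empty, sequence of consecutive steps.

\subsection{Reachability}
An instance of the generalized reachability problem, \emph{G-G-Reach},
consists of a system and two sets
\[
\Init=\{p_{\mathrm{in}}\}\times\{q_{\mathrm{in}}\}\times U\times V,
\qquad
\Fin=\{p_{\mathrm{fi}}\}\times\{q_{\mathrm{fi}}\}\times U'\times V',
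\]
where $U,V,U',V'\subseteq\Mess^*$ are regular. It asks whether some run leads
from $\Init$ to $\Fin$.

\subsection{Subwords and regular sets}
We write $x\subword y$ if $x$ results from $y$ by deleting zero or more
letters. We need two standard facts.

\begin{fact}[Higman~\cite{Hig52}, Haines~\cite{Hai69}]
\label{fact-higman}
Over a finite alphabet, every language that is upward-closed or
downward-closed for $\subword$ is regular.
\end{fact}

Indeed, an upward-closed language has finitely many minimal words by Higman's
Lemma, and a downward-closed language is the complement of an upward-closed
one.

\begin{fact}
\label{fact-cong}
Given finitely many regular languages over $\Mess$, there is a congruence
$\equiv$ on the monoid $\Mess^*$ with finitely many classes, all regular, such
that each given language is a union of classes and each word of length at most
$1$ is alone in its class.
\end{fact}

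One intersects the syntactic congruences of the given languages and of the
singletons $\{x\}$ with $|x|\leq 1$. We say that $\equiv$ is \emph{adapted} to
the given languages.

A set of configurations is \emph{regular} if it is a finite union of
\emph{boxes} $\{p\}\times\{q\}\times K\times L$, where $K$ and $L$ are regular
languages. Such sets are represented by finite automata. They are effectively
closed under Boolean operations, and inclusion between them is decidable.

\section{Main theorem and an outline of its proof}
\label{sec-main}

\begin{thm}[{\cite[Theorem~4.1]{JKS15}}]
\label{thm-main}
G-G-Reach is decidable for UCST[$Z,N$] systems.
\end{thm}

From now on we fix an instance. A configuration $(p,q,u,v)$ is \emph{thin} if
$|u|\leq 1$ or $|v|\leq 1$. The set $\Thin$ of thin configurations is regular.

\begin{defi}[Separating pairs]
Two sets of configurations $I$ and $J$ form a \emph{separating pair} if:
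\begin{enumerate}
\item[(s1)] $\Init\subseteq I$, $\Fin\subseteq J$, and $I\cap J=\varnothing$;
\item[(s2)] every Receiver step or loss that starts in $I$ ends in $I$;
\item[(s3)] every Sender step or loss that ends in $J$ starts in $J$;
\item[(s4)] $\Thin\subseteq I\cup J$.
\end{enumerate}
\end{defi}

Note that Sender steps may leave $I$, and that Receiver steps may enter $J$.
The next two propositions are proved in Sections~\ref{sec-commute}
and~\ref{sec-prune}, respectively.

\begin{prop}
\label{prop-sound}
If there is a separating pair, then no run leads from $\Init$ to $\Fin$.
\end{prop}

\begin{prop}
\label{prop-complete}
If no run leads from $\Init$ to $\Fin$, then there is a separating pair of
regular sets.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
One can decide whether two given regular sets form a separating pair. This is
clear for (s1) and (s4). For (s2), the image of a box under one Receiver rule,
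or under one loss, is a computable (possibly empty) box: a read takes a left
quotient, a test intersects with $\{\eps\}$ or $\Mess^+$, and a loss deletes
one letter. For (s3), preimages under a Sender rule or a loss are computed in
the same way, with right quotients and the insertion of one letter.

Now enumerate in parallel all runs and all pairs of regular sets, until a run
from $\Init$ to $\Fin$ or a separating pair is found. The search terminates by
Proposition~\ref{prop-complete}, and its outcome gives the right answer by
Proposition~\ref{prop-sound}.
\end{proof}

\begin{rem}[On regular invariants]
\label{rem-noinv}
One cannot ask that $I\cup J$ contain all configurations, i.e., that $I$ be an
inductive invariant. Let Sender be the cycle
$p\step{\ttr!a}p'\step{\ttl!a}p$ and Receiver the cycle
$q\step{\ttr?a}q'\step{\ttl?a}q$. Any $(p,q,u,v)$ reachable from
$(p,q,a,\eps)$ has $|u|>|v|$, so the target $(p,q,\eps,\eps)$ is unreachable.
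A regular invariant contains $(p,q,a^{n+1},a^n)$ for all $n$, and two of these
configurations, say for $n<m$, lie in the same box. That box contains
$(p,q,a^{n+1},a^m)$, from which the target is reachable.
\qed
\end{rem}

\section{Commuting steps: separating pairs exclude runs}
\label{sec-commute}

Receiver steps and losses of the head of $\ttl$ are called \emph{front} steps.
Sender steps and all other losses are called \emph{rear} steps.

\begin{lem}[Commutation]
\label{lem-commute}
Let $C\to C'$ be a rear step and $C'\to C''$ a front step, where $C'$ is not
thin. Then there is a run $C\to D\to C''$ that begins with a front step.
\end{lem}

\begin{proof}
Each channel holds at least two messages in $C'$. The rear step has either
appended at most one message, or deleted one behind the head. Hence in $C$
both channels are nonempty and have the same heads as in $C'$, and Receiver is
in the same state. Since tests only observe emptiness, the front step can
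already be taken in $C$. Let $D$ be its result.

Sender has the same state in $D$ as in $C$, and we check that the rear step
can be performed in $D$. A write is always possible. A loss is possible
because the message to be lost was not the head in $C$, and so is still
present. In the case of a test, $C$ has the same channel contents as $C'$. The
front step removes at most one message, so both channels are nonempty in $D$
and the test succeeds as it did in $C$.

The two steps use the same rules, and add and remove the same messages, as
before. Thus they lead to $C''$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-sound}]
Let $(I,J)$ be a separating pair, and suppose that some run leads from $\Init$
to $\Fin$, hence from $I$ to $J$. Consider any run $C_0\to\cdots\to C_n$ that
is shortest among all runs from $I$ to $J$. Then $n\geq 1$ by (s1), and by
minimality only $C_0$ is in $I$ and only $C_n$ is in $J$. Therefore:
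\begin{itemize}
\item by (s2), the first step is a Sender step, hence a rear step;
\item by (s3), the last step is a Receiver step, hence a front step;
\item by (s4), none of $C_1,\ldots,C_{n-1}$ is thin.
\end{itemize}
Among the shortest runs, choose one whose first front step $C_i\to C_{i+1}$
has the least index $i$. Then $0<i<n$, and Lemma~\ref{lem-commute} applies to
$C_{i-1}\to C_i\to C_{i+1}$. It yields a shortest run with an earlier front
step, a contradiction.
\end{proof}

\section{Pruning runs: regular separating pairs exist}
\label{sec-prune}

In this section we only show that certain sets are regular. We never need to
compute automata for them.

\subsection{Pruning Receiver's path}
As long as $\ttr$ stays nonempty, Receiver may skip parts of its path without
Sender noticing, because losses can stand in for the skipped reads on $\ttl$.

\begin{lem}[Pruning]
\label{lem-prune}
Let $y,y'\in\Mess^+$, and let $\pi,\pi'\in P_{q,s}$ with $\pi'\subword\pi$. If
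there is a run
\[
\rho:\quad (p,\,q,\,\rd(\pi)\,y,\,v)\step{*}(p',\,s,\,y\,w,\,v')
\]
in which Receiver follows $\pi$, then there is a run
\[
\rho':\quad (p,\,q,\,\rd(\pi')\,y',\,v)\step{*}(p',\,s,\,y'\,w,\,v')
\]
in which Receiver follows $\pi'$ and Sender uses the same rules as in $\rho$.
\end{lem}

\begin{proof}
Note that $w$ is the word written to $\ttr$ during $\rho$. Fix a way of
obtaining $\pi'$ by deleting rules from $\pi$, and call the corresponding
steps of $\rho$ \emph{dropped}. We build $\rho'$ by going through the steps of
$\rho$ in order. A dropped step that reads a message from $\ttl$ is replaced
by the loss of that message. Any other dropped step is omitted. All remaining
steps are copied.

At any stage, let $w_0$ be the word written to $\ttr$ so far, and let $\tau$
and $\tau'$ be the suffixes of $\pi$ and $\pi'$ that remain to be executed. We
maintain the following invariant:
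\begin{enumerate}
\item[(a)] Sender's state and the contents of $\ttl$ are the same in both runs;
\item[(b)] $\ttr$ contains $\rd(\tau)\,y\,w_0$ in $\rho$, and
  $\rd(\tau')\,y'\,w_0$ in $\rho'$;
\item[(c)] $\tau'$ is a path from Receiver's current state in $\rho'$ to $s$.
\end{enumerate}
The invariant holds initially, and it makes the next step of $\rho'$ possible.
Control states fit by (a) and (c). Actions and losses on $\ttl$ are possible
by (a). A copied read on $\ttr$ is the first rule of $\tau'$, so it finds its
message by (b). A copied test on $\ttr$ succeeds because, by (b), $\ttr$ is
nonempty in both runs. Replacing, omitting and copying a step all preserve
(a--c). At the end $\tau'=\eps$ and $w_0=w$, so $\rho'$ ends as claimed.
\end{proof}

\subsection{Thin configurations that reach the target}
Let $W$ be the set of all configurations from which some run leads to $\Fin$.
This set need not be regular, as the example in Remark~\ref{rem-noinv} shows.

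\begin{lem}
\label{lem-thin}
$\Thin\cap W$ is regular.
\end{lem}

\begin{proof}
There are finitely many states and finitely many words of length at most $1$.
So it suffices to show that fixing both states and the contents of one channel
leaves a regular language for the other channel.

For fixed $p,q,u$, the language $\{v\mid(p,q,u,v)\in W\}$ is upward-closed,
since a run may begin with losses. It is regular by Fact~\ref{fact-higman}.

Now fix $p,q,v$ and let $L\egdef\{u\mid(p,q,u,v)\in W\}$. Take a congruence
$\equiv$ adapted to $U'$. For each state $s\in Q_2$ and each class $K$ of
$\equiv$, put
\begin{align*}
G_{s,K}&\egdef\{\pi\in\Delta_2^*\mid \rd(\pi')\,K\subseteq L
   \text{ for all $\pi'\in P_{q,s}$ with $\pi'\subword\pi$}\},\\
L_{s,K}&\egdef\rd(P_{q,s}\cap G_{s,K})\,K.
\end{align*}
By its definition $G_{s,K}$ is downward-closed. Hence it is regular by
Fact~\ref{fact-higman}, and so is $L_{s,K}$. Taking $\pi'=\pi$ shows that
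$L_{s,K}\subseteq L$. We prove that every nonempty $u\in L$ lies in some
$L_{s,K}$. Then $L$ is, up to the empty word, a finite union of regular
languages.

Take a run from $(p,q,u,v)$ to $\Fin$. Interrupt it just before Receiver reads
the last message of the initial contents $u$, or keep all of it if that
message is never read. The resulting run has the form
\[
(p,\,q,\,\rd(\pi)\,y,\,v)\step{*}(p',\,s,\,y\,w,\,v'),
\]
where $\pi\in P_{q,s}$ is Receiver's path, $u=\rd(\pi)\,y$, and $y\neq\eps$.
Let $K$ be the class of $y$, so that $\eps\notin K$. We have
\begin{equation}
\tag{$\star$}\label{eq-star}
(p',\,s,\,y'\,w,\,v')\in W\quad\text{for all $y'\in K$.}
\end{equation}
Indeed, if the run was interrupted, then $|y|=1$ and so $y'=y$. Otherwise it
ends in $\Fin$, and $y'w\equiv yw\in U'$ gives $(p',s,y'w,v')\in\Fin$.

By Lemma~\ref{lem-prune} and~\eqref{eq-star}, we get $\rd(\pi')\,y'\in L$ for
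all $y'\in K$ and all $\pi'\in P_{q,s}$ with $\pi'\subword\pi$. This says that
$\pi\in G_{s,K}$, and hence $u=\rd(\pi)\,y\in L_{s,K}$.
\end{proof}

\subsection{Runs of a single agent}
For a set $X$ of configurations, let $\Post_2^*(X)$ be the set of
configurations reachable from $X$ using only Receiver steps and losses. Let
$\Pre_1^*(X)$ be the set of configurations from which $X$ is reachable using
only Sender steps and losses.

\begin{lem}
\label{lem-single}
If $X$ is regular, then so are $\Post_2^*(X)$ and $\Pre_1^*(X)$.
\end{lem}

\begin{proof}
Take $\equiv$ adapted to the languages in the boxes of $X$. Call a set of
configurations \emph{saturated} if it is closed under replacing the contents
of $\ttr$ by a congruent word. Then $X$ is saturated.

Runs without Sender steps and runs without Receiver steps have the respective
forms
\[
(p,q,xy,v)\step{*}(p,s,y,v')
\qquad\text{and}\qquad
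(p,q,y,v)\step{*}(p',q,yw,v').
\]
In both, we may replace $y$ by any $y'\equiv y$ and still have a run of the
same kind. If $y=\eps$ this is because $y'=y$. Otherwise $y'\neq\eps$, and we
apply Lemma~\ref{lem-prune} with $\pi'=\pi$. Since $xy'\equiv xy$ and
$y'w\equiv yw$, it follows that $\Post_2^*(X)$ and $\Pre_1^*(X)$ are
saturated.

A saturated set $Y$ is the finite union, over all states $p,q$ and all classes
$K$, of the sets $\{p\}\times\{q\}\times K\times Y_{p,q,K}$, where
$Y_{p,q,K}\egdef\{v\mid (p,q,u,v)\in Y\text{ for some }u\in K\}$. Because of
losses, $Y_{p,q,K}$ is downward-closed for $Y=\Post_2^*(X)$ and upward-closed
for $Y=\Pre_1^*(X)$. In both cases it is regular by Fact~\ref{fact-higman}.
\end{proof}

\subsection{Building the pair}

\begin{proof}[Proof of Proposition~\ref{prop-complete}]
By assumption $\Init\cap W=\varnothing$. Put
\[
I\egdef\Post_2^*\bigl(\Init\cup(\Thin\smallsetminus W)\bigr),
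\qquad
J\egdef\Pre_1^*\bigl(\Fin\cup(\Thin\cap W)\bigr).
\]
Both sets are regular by Lemmas~\ref{lem-thin} and~\ref{lem-single}.
Conditions (s2), (s3), (s4) and the two inclusions in (s1) hold by
construction. Finally, every run that ends in $W$ starts in $W$. Hence
$J\subseteq W$ and $I\cap W=\varnothing$, so that $I\cap J=\varnothing$.
\end{proof}

The proof of Theorem~\ref{thm-main} is now complete.

\section{Conclusion}
\label{sec-concl}

The proof uses two features of UCST[$Z,N$] systems. Tests cannot tell two
nonempty words apart (Lemmas~\ref{lem-commute} and~\ref{lem-prune}), and a
loss can imitate a read on $\ttl$ (Lemma~\ref{lem-prune}). This agrees with
the undecidability results in~\cite[Sect.~3 and~8.2]{JKS15}: the first feature
fails for parity tests and head tests, and the second fails when messages can
be lost only at the time they are written.

Since $\PEPpcod$ has a simple reduction to reachability in these
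systems~\cite[Sect.~7.2]{JKS15}, its decidability, first shown in~\cite{KS15},
is now a consequence of Theorem~\ref{thm-main} rather than an ingredient of
its proof. We leave open whether a direct bound on the size of separating
pairs can also recover the $\mathbf{F}_{\omega^\omega}$ upper bound.

\end{document}
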